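\documentclass{article}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title{An elementary proof of the sup-norm bounds on average\\ for Siegel cusp forms}
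\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $S_{\kappa}^{\Gamma}(Z)$ be the sum of $\det(Y)^{\kappa}|f(Z)|^2$ over an orthonormal basis of the Siegel cusp forms of degree $n$ and weight $\kappa$ for a group $\Gamma$. A theorem of Kramer and Mandal bounds this function by a multiple of $\kappa^{n(n+1)/2}$ if $\Gamma$ is cocompact, and of $\kappa^{3n(n+1)/4}$ if $\Gamma$ is commensurable with $\Sp_n(\ZZ)$. We prove both bounds, for every $\kappa\geq 1$, from the mean value inequality, the Schwarz lemma and the pigeonhole principle. Their theorem also asserts that the constants are uniform over the subgroups of finite index of a fixed group. We prove this in the cocompact case and for normal subgroups, and we show that it is false for general subgroups in the non-compact case as soon as $n\geq 2$. The correct bound carries the factor $w^{n(n+1)/2-1}$, where $w$ is the largest cusp width, and this factor is attained.
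\end{abstract}

\section{Introduction}

The sup-norm problem asks how large an $L^2$-normalized automorphic form can be at a point. For holomorphic cusp forms it has an averaged version, in which one sums over an orthonormal basis and so obtains the Bergman kernel on the diagonal. The known upper bounds for this average start from an expansion of a kernel function, either over the group or as a Fourier series. In this paper we obtain them for Siegel cusp forms without any expansion, by examining a single form near a point where it is almost as large as possible.

\subsection{Sup-norm bounds on $\HH$}

For a Fuchsian group $\Gamma$ of the first kind, Friedman, Jorgenson and Kramer \cite{FJK} used the heat kernel to show that the average in weight $\kappa$ is $O(\kappa)$ if $\Gamma\backslash\HH$ is compact, and $O(\kappa^{3/2})$ otherwise. Their constants remain bounded when $\Gamma$ runs through the subgroups of finite index of a fixed group.

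\subsection{Sup-norm bounds on $\HH_n$}

Let $\HH_n$ be the Siegel upper half-space of degree $n$, and write
\[
N:=n(n+1)/2
\]
for its complex dimension. As in \cite{KM}, a subgroup of $\Sp_n(\RR)$ is called \emph{arithmetic} if it is commensurable with $\Gamma_n:=\Sp_n(\ZZ)$. Such a group is never cocompact, so by a \emph{cocompact} group we mean any discrete subgroup with compact quotient. For $\Gamma$ of either kind, choose an orthonormal basis $f_1,\ldots,f_d$ of the space $\cS_{\kappa}^n(\Gamma)$ of cusp forms of weight $\kappa$, and put
\[
S_{\kappa}^{\Gamma}(Z):=\sum_{j=1}^{d}\det(Y)^{\kappa}|f_j(Z)|^2\qquad(Z=X+iY\in\HH_n).
\]

For $\Gamma=\Gamma_n$, Cogdell and Luo \cite{CL} found the order of magnitude $\kappa^N$ on compact sets. Das and Krishna \cite{DK} showed that the supremum over $\HH_n$ has order at least $\kappa^{3N/2}$, and they matched this up to $\kappa^{\epsilon}$ for $n=2$. The main theorem of Kramer and Mandal \cite{KM} states, for $n\geq2$ and $\kappa\geq n+1$, the upper bounds $O(\kappa^{N})$ in the cocompact case and $O(\kappa^{3N/2})$ in the cofinite case, with the same uniformity in subgroups as for $n=1$. Their argument constructs the heat kernel of weight $\kappa$ from spherical functions on $\Sp_n(\CC)$.

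The simplest earlier approach that we know is due to Das \cite{Das}. It uses the Fourier expansion of the Bergman kernel and estimates for Poincar\'e series. It gives the order $\kappa^{3N/2}$ for a fixed congruence subgroup when $\kappa\geq 2n+2$, and uniformly for principal congruence subgroups when $\kappa>2n+2$.

\subsection{Statement of results}

Throughout, $n$ and $\kappa$ are positive integers, and the subscripts of a constant list everything on which it depends. Our main purpose is a short proof of the following theorem.

\begin{theorem}\label{main}
\begin{itemize}
\item[\rm(i)] If $\Gamma_0$ is cocompact and $\Gamma\subseteq\Gamma_0$ has finite index, then
\[
\sup_{Z\in\HH_n}S_{\kappa}^{\Gamma}(Z)\leq c_{n,\Gamma_0}\,\kappa^{n(n+1)/2}.
\]
\item[\rm(ii)] If $\Gamma$ is arithmetic, then
\[
\sup_{Z\in\HH_n}S_{\kappa}^{\Gamma}(Z)\leq c_{n,\Gamma}\,\kappa^{3n(n+1)/4}.
\]
\end{itemize}
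\end{theorem}

This contains every assertion of the main theorem of \cite{KM} except one, namely that the constant in (ii) is uniform over all subgroups of finite index of a fixed group. \emph{That assertion is false for every $n\geq2$.} The next theorem gives a counterexample and the statements that take its place. Here $w(\Gamma)$ is the largest cusp width of $\Gamma$ (Definition \ref{width}). For a congruence subgroup it is at most the level.

\begin{theorem}\label{main uniform}
Let $\Gamma_0$ be arithmetic and let $\Gamma\subseteq\Gamma_0$ have finite index.
\begin{itemize}
\item[\rm(i)] We have $\sup S_{\kappa}^{\Gamma}\leq c_{n,\Gamma_0}\,w(\Gamma)^{N-1}\kappa^{3N/2}$.
\item[\rm(ii)] If $\Gamma$ is normal in $\Gamma_0$, then $\sup S_{\kappa}^{\Gamma}\leq c_{n,\Gamma_0}\,\kappa^{3N/2}$.
\item[\rm(iii)] Let $n\geq 2$. The congruence subgroup
\[
\Delta_{\ell}:=\Big\{\gamma\in\Gamma_n\;\Big|\;\gamma\equiv\begin{pmatrix}1_n&S\\0&1_n\end{pmatrix}\bmod\ell\ \text{ for some }S\in\Sym_n(\ZZ)\text{ with }\ell\mid\tr(S)\Big\}
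\]
has $w(\Delta_\ell)=\ell$. There are $c_n,\ell_n>0$ such that
\[
\sup S_{\kappa}^{\Delta_\ell}\geq c_n\,\ell^{N-1}\kappa^{3N/2}\qquad(\kappa>2n,\ \ell\geq\ell_n).
\]
\end{itemize}
\end{theorem}

The exponent $N-1$ vanishes exactly when $n=1$, in agreement with \cite{FJK}.

\subsection{Strategy of the proof}

It is enough to bound $\det(Y)^{\kappa}|f(Z)|^2$ for one cusp form $f$ of norm $1$. By the mean value inequality on a ball of radius about $\kappa^{-1/2}$, this quantity is at most a constant times $\kappa^N$ times the number of $\Gamma$-translates of the ball that meet it. This settles the cocompact case.

In the arithmetic case we take $Z$ reduced and nearly maximizing. The Schwarz lemma in the variable $z_{n,n}$ then gives $Y=O(\kappa)$. Since traces of elements of $\Gamma_n$ are integers, the count of overlaps reduces to elements very close to the identity, and these must be translations $Z\mapsto Z+S$ with $S=O(\sqrt{\kappa})$. There are $O(\kappa^{N/2})$ of them, which accounts for the exponent $3N/2$.

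The individual tools have a history. The mean value inequality at the scale $\kappa^{-1/2}$ is the standard way to bound Bergman kernels in complex geometry (see, e.g., \cite{Berman}). For a recent use of the mean value inequality with $n=1$ and $\kappa=2$, see \cite[Remark 3.8]{delta}. Applying the maximum principle at a point where $\det(Y)^{\kappa}|f|^2$ is largest goes back to Siegel's proof that the spaces of modular forms are finite-dimensional (see \cite[Kapitel I, \S3]{Freitag}). Both \cite{FJK} and \cite{KM} use the maximum principle to restrict to $Y=O(\kappa)$. The pigeonhole step is of the kind familiar from Jordan's theorem and the Margulis lemma. What we add is the trace argument of Lemma \ref{trace lemma}, which lets these tools give the sharp exponent, and Theorem \ref{main uniform}.

\subsection{Brief outline of the paper}

Section 2 fixes notation and states the two classical facts on which the proof of Theorem \ref{main} relies. Section 3 contains four short lemmas. Theorem \ref{main} is deduced from them in subsections \ref{sec cocompact} and \ref{sec cofinite}. The last two subsections prove Theorem \ref{main uniform} and are not needed for Theorem \ref{main}.

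\section{Background on Siegel modular forms}

General references for this section are \cite{Freitag} and \cite{Klingen}. Unless we say otherwise, the constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on $n$. The norm of a matrix $M$ is $|M|:=\tr(M\overline{M}^t)^{1/2}$, and $E_k$ is the $(n\times n)$-matrix whose only non-zero entry is a $1$ in position $(k,k)$.

\subsection{Siegel upper half-space}

The space $\HH_n$ consists of the matrices $Z=X+iY\in\Sym_n(\CC)$ with $Y>0$. An element $g=\big(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\big)$ of $\Sp_n(\RR)$ acts by $gZ=(AZ+B)(CZ+D)^{-1}$ and preserves the measure $\mathrm{d}\mu=\det(Y)^{-n-1}\dif X\dif Y$. The stabilizer $K$ of $i1_n$ consists of the orthogonal matrices in $\Sp_n(\RR)$. Since $g^{-t}=\big(\begin{smallmatrix}D&-C\\-B&A\end{smallmatrix}\big)$, we have $|g^{-t}|=|g|$. We put
\[
\tau(S):=\begin{pmatrix}1_n&S\\0&1_n\end{pmatrix}\quad(S\in\Sym_n(\RR)),\qquad
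g_Z:=\tau(X)\begin{pmatrix}Y^{1/2}&0\\0&Y^{-1/2}\end{pmatrix},
\]
so that $g_Z(i1_n)=Z$. For $0<\ve\leq1/2$, we work with the balls
\[
\cB(Z,\ve):=\{g_Z(i1_n+W)\mid W\in\Sym_n(\CC),\ |W|<\ve\}.
\]

\subsection{Arithmetic subgroups and reduction}

Write $y_1,\ldots,y_n$ for the diagonal entries of $Y$, and $Y^{\mathrm D}:=\diag(y_1,\ldots,y_n)$.

\begin{proposition}[Minkowski, Siegel]\label{reduction}
There is a constant $c_0=c_0(n)\geq2$ such that every $\Gamma_n$-orbit in $\HH_n$ contains a point with
\begin{equation}\label{reduced}
\sqrt3/2\leq y_1\leq\ldots\leq y_n,\qquad c_0^{-1}Y^{\mathrm D}\leq Y\leq c_0Y^{\mathrm D}.
\end{equation}
\end{proposition}
\begin{proof}
The points of Siegel's fundamental domain have this property; see \cite[Kapitel I, \S2]{Freitag}.
\end{proof}

We call $Z$ \emph{reduced} if it satisfies \eqref{reduced}.

\begin{definition}\label{width}
Let $\Gamma$ be arithmetic. For $\sigma\in\Gamma_n$, let $w_\sigma$ be the least positive integer with $\tau(w_\sigma E_n)\in\sigma^{-1}\Gamma\sigma$. The \emph{largest cusp width} of $\Gamma$ is $w(\Gamma):=\max_{\sigma}w_\sigma$.
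\end{definition}

Note that $w(\Gamma)=w(\Gamma\cap\Gamma_n)\leq[\Gamma_n:\Gamma\cap\Gamma_n]$.

\subsection{Siegel cusp forms}

For a holomorphic function $f$ on $\HH_n$, put
\[
(f|g)(Z):=\det(CZ+D)^{-\kappa}f(gZ),\qquad \varphi_f(Z):=\det(Y)^{\kappa/2}|f(Z)|.
\]
Then $\varphi_{f|g}(Z)=\varphi_f(gZ)$. Suppose that $f|\gamma=f$ for all $\gamma\in\Gamma$. If $\Gamma$ is cocompact, every such $f$ counts as a cusp form. If $\Gamma$ is arithmetic, one requires in addition, for each $\sigma\in\Gamma_n$, that $f|\sigma$ be bounded on the regions $Y\geq Y_0>0$, and that the holomorphic function
\[
\Phi(f|\sigma)(Z'):=\lim_{t\to\infty}(f|\sigma)(\diag(Z',it))\qquad(Z'\in\HH_{n-1})
\]
vanish. For $n\geq2$, the first requirement is automatic by Koecher's principle.

\begin{proposition}\label{bounded}
Let $\Gamma$ be arithmetic. A holomorphic function $f$ with $f|\gamma=f$ for all $\gamma\in\Gamma$ is a cusp form if and only if $\varphi_f$ is bounded.
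\end{proposition}
\begin{proof}
For the necessity, see \cite[Kapitel I, Bemerkung 6.10]{Freitag}. The sufficiency follows from $|(f|\sigma)(Z)|\leq\det(Y)^{-\kappa/2}\sup\varphi_f$.
\end{proof}

As in \cite{KM} and \cite{Das}, the Petersson norm is given by $\|f\|^2=\int_{\Gamma\backslash\HH_n}\varphi_f^2\dif\mu$, without division by the volume. When proving upper bounds we may assume $\cS_\kappa^n(\Gamma)\neq0$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{extremal}
S_{\kappa}^{\Gamma}(Z)=\max\{\varphi_f(Z)^2\mid f\in\cS_{\kappa}^n(\Gamma),\ \|f\|=1\}.
\end{equation}
Passing to a subgroup $\Gamma'$ of finite index multiplies $\|f\|^2$ by at most $[\Gamma:\Gamma']$, so
\begin{equation}\label{subgroup}
S_{\kappa}^{\Gamma}(Z)\leq[\Gamma:\Gamma']\,S_{\kappa}^{\Gamma'}(Z).
\end{equation}
By \emph{conjugating by $\sigma$} we mean replacing $(f,\Gamma)$ with $(f|\sigma,\sigma^{-1}\Gamma\sigma)$. This changes neither $\|f\|$ nor $\sup\varphi_f$.

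\section{Local estimates}

For a discrete subgroup $\Gamma$ of $\Sp_n(\RR)$, we define
\begin{align*}
m_\Gamma(Z,\ve)&:=\#\{\gamma\in\Gamma\mid\gamma\cB(Z,\ve)\cap\cB(Z,\ve)\neq\emptyset\},\\
\Gamma(Z,\rho)&:=\{\gamma\in\Gamma\mid |g_Z^{-1}\gamma g_Z-1_{2n}|\leq\rho\}.
\end{align*}

\subsection{The mean value inequality}

\begin{lemma}\label{mean value}
Let $f$ be holomorphic on $\HH_n$ with $f|\gamma=f$ for all $\gamma\in\Gamma$. For $p\in\{1,2\}$ and $0<\ve\leq1/(2\sqrt\kappa)$, we have
\[
\varphi_f(Z)^p\ll\ve^{-2N}\int_{\cB(Z,\ve)}\varphi_f^p\dif\mu\leq\ve^{-2N}\,m_\Gamma(Z,\ve)\int_{\Gamma\backslash\HH_n}\varphi_f^p\dif\mu.
\]
\end{lemma}
\begin{proof}
The second inequality holds because each $\Gamma$-orbit has at most $m_\Gamma(Z,\ve)$ points in $\cB(Z,\ve)$. For the first, we replace $f$ by $f|g_Z$ and assume $Z=i1_n$. Let $|W|<\ve$ and $V=\im(W)$. Applying $\log(1+v)\geq v-v^2$ $(|v|\leq1/2)$ to the eigenvalues of $V$, we get $\det(1_n+V)^{\kappa}\geq\exp(\kappa\tr(V)-1/4)$. Hence the holomorphic function
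\[
u(W):=f(i1_n+W)\exp(-i\kappa\tr(W)/2)
\]
satisfies $|u(W)|\leq2\varphi_f(i1_n+W)$ and $|u(0)|=\varphi_f(i1_n)$. As $|u|^p$ is subharmonic, $|u(0)|^p$ is at most its Euclidean mean over the ball $|W|<\ve$. This ball has volume $\asymp\ve^{2N}$, and the density of $\mu$ on it is $\asymp1$.
\end{proof}

\subsection{Counting overlaps}

An element that moves a point very little is close to a rotation about that point. For integral matrices, we may assume that this rotation is trivial at the cost of a constant factor.

\begin{lemma}\label{trace lemma}
There is a constant $c_1=c_1(n)$ such that, for all $\Gamma\subseteq\Gamma_n$, $Z\in\HH_n$ and $0<\ve\leq1/2$,
\[
m_\Gamma(Z,\ve)\ll\#\Gamma(Z,c_1\ve).
\]
\end{lemma}
\begin{proof}
Let $\gamma$ be counted by $m_\Gamma(Z,\ve)$. Then $g:=g_Z^{-1}\gamma g_Z$ maps some $W_1\in\cB(i1_n,\ve)$ to some $W_2\in\cB(i1_n,\ve)$, so $g=g_{W_2}kg_{W_1}^{-1}$ with $k\in K$. Since $g_{W_j}^{\pm1}=1_{2n}+O(\ve)$, we have
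\begin{equation}\label{near K}
g^{\pm1}=k^{\pm1}+O(\ve).
\end{equation}
In particular $g^{\pm1}=O(1)$. We can therefore divide these matrices $g$ into $O(1)$ classes of diameter so small that
\[
|\tr(g^{-1}g')-2n|=|\tr(g^{-1}(g'-g))|<1
\]
whenever $g$ and $g'$ are in the same class. The matrix $h:=g^{-1}g'$ is conjugate to an element of $\Gamma$, so its trace is an integer, and hence $\tr(h)=2n$. Together with $|h^{-t}|=|h|$, this gives
\[
|h-1_{2n}|^2=|h|^2-2n=\tfrac12\,|h-h^{-t}|^2.
\]
By \eqref{near K}, both $h$ and $h^{-t}$ are within $O(\ve)$ of the same orthogonal matrix. Thus $|h-1_{2n}|\leq c_1\ve$ for a suitable $c_1$. Fixing $g$ and varying $g'$, we see that each class has at most $\#\Gamma(Z,c_1\ve)$ elements.
\end{proof}

\begin{lemma}\label{shape}
There is a constant $\rho_0=\rho_0(n)\in(0,1]$ such that the following holds for $\Gamma\subseteq\Gamma_n$, reduced $Z$ and $\rho\leq\rho_0$.
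\begin{itemize}
\item[\rm(i)] Every $\big(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\big)\in\Gamma(Z,\rho)$ has $C=0$. Its block $A$ is lower triangular with diagonal entries $1$, and $|a_{j,k}|\ll\rho\sqrt{y_j/y_k}$ for $j>k$.
\item[\rm(ii)] If $\gamma,\gamma'\in\Gamma(Z,\rho)$ have the same block $A$, then $\gamma^{-1}\gamma'=\tau(S)$ with $|s_{j,k}|\ll\rho\sqrt{y_jy_k}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $R:=(Y^{\mathrm D})^{1/2}$ and $g:=\tau(X)\diag(R,R^{-1})$. By \eqref{reduced}, the matrix $g^{-1}g_Z$ and its inverse are $O(1)$. So for $\gamma\in\Gamma(Z,\rho)$ we have
\[
g^{-1}\gamma g=\begin{pmatrix}R^{-1}(A-XC)R&*\\RCR&*\end{pmatrix}=1_{2n}+O(\rho).
\]
As $R^{-1}=O(1)$, the integral matrix $C$ is $O(\rho)$, so it vanishes if $\rho_0$ is small. The $(j,k)$-entry of $A-1_n$ is then $O(\rho\sqrt{y_j/y_k})$. For $j\leq k$ this is $O(\rho)$, and the entry vanishes as well. This proves (i).

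In (ii), the two elements also share the block $D=A^{-t}$, so $\gamma^{-1}\gamma'$ is a translation $\tau(S)$. The bound follows from $\tau(R^{-1}SR^{-1})=(g^{-1}\gamma g)^{-1}(g^{-1}\gamma'g)=1_{2n}+O(\rho)$.
\end{proof}

\subsection{Location of the large values}

\begin{lemma}\label{height}
Let $f\neq0$ be holomorphic on $\HH_n$ and invariant under translation by $wE_n$, where $w>0$. Suppose that $\varphi_f$ is bounded. If $Z$ is reduced and $\varphi_f(Z)\geq\frac12\sup\varphi_f$, then $y_n\leq c_0\kappa w$.
\end{lemma}
\begin{proof}
Let $1/y$ be the $(n,n)$-entry of $Y^{-1}$. By \eqref{reduced}, we have $y_n\leq c_0y$. For $\im(z)>0$, put $Z_z:=Z+(z-iy)E_n$. Then $\det(\im Z_z)=\det(Y)\im(z)/y$, and the other leading principal minors of $\im Z_z$ are those of $Y$. So $Z_z\in\HH_n$, and the holomorphic function $u(z):=f(Z_z)/f(Z)$ satisfies
\[
u(z+w)=u(z),\qquad u(iy)=1,\qquad|u(z)|\leq2\,(y/\im(z))^{\kappa/2}.
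\]
Hence $u$ is a holomorphic function of $\exp(2\pi iz/w)$ on the unit disc that vanishes at the origin. The Schwarz lemma on the smaller disc given by $\im(z)\geq y/2$ yields
\[
1=|u(iy)|\leq2^{1+\kappa/2}\exp(-\pi y/w),
\]
and therefore $y\leq\kappa w$.
\end{proof}

\section{Sup-norm bounds on average}

By \eqref{extremal}, an upper bound for $S_\kappa^\Gamma$ amounts to an upper bound for $\varphi_f^2$, where $f\in\cS_\kappa^n(\Gamma)$ has norm $1$. In the next three subsections, $f$ denotes such a form.

\subsection{Sup-norm bounds in the cocompact setting}\label{sec cocompact}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Choose a compact set $\Omega$ with $\Gamma_0\Omega=\HH_n$. Conjugating by an element of $\Gamma_0$ keeps $\Gamma$ inside $\Gamma_0$, so it suffices to bound $\varphi_f(Z)$ for $Z\in\Omega$. The balls $\cB(Z,1/2)$ with $Z\in\Omega$ lie in one compact set, and $\Gamma_0$ acts properly discontinuously. Hence $m_\Gamma(Z,\ve)\leq m_{\Gamma_0}(Z,1/2)\leq c_{n,\Gamma_0}$. Lemma \ref{mean value} with $p=2$ and $\ve=1/(2\sqrt\kappa)$ gives $\varphi_f(Z)^2\ll c_{n,\Gamma_0}\kappa^N$.
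\end{proof}

\subsection{Sup-norm bounds in the cofinite setting}\label{sec cofinite}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By \eqref{subgroup}, we may assume $\Gamma\subseteq\Gamma_n$. By Proposition \ref{bounded}, there is a point $Z$ with $\varphi_f(Z)\geq\frac12\sup\varphi_f$. After conjugating by an element of $\Gamma_n$, which does not change $w(\Gamma)$, we may take $Z$ reduced. Let $w\leq w(\Gamma)$ be the least positive integer with $\tau(wE_n)\in\Gamma$. Lemma \ref{height} gives
\begin{equation}\label{range}
1\ll y_1\leq\ldots\leq y_n\ll\kappa w,
\end{equation}
and Lemmas \ref{mean value} and \ref{trace lemma} give
\begin{equation}\label{basic}
\sup\varphi_f^2\ll\ve^{-2N}\,\#\Gamma(Z,c_1\ve)\qquad\big(0<\ve\leq1/(2\sqrt\kappa)\big).
\end{equation}

Take $\ve=\delta/\sqrt{\kappa w}$, where $\delta>0$ is small in terms of $n$. By \eqref{range}, the integers $a_{j,k}$ $(j>k)$ in Lemma \ref{shape} (i) are $O(\delta)$, hence zero. So every element of $\Gamma(Z,c_1\ve)$ has $A=1_n$. By Lemma \ref{shape} (ii) with $\gamma=1_{2n}$, it is a translation $\tau(S)$ with $S\in\Sym_n(\ZZ)$ and $|S|\ll\sqrt{\kappa w}$. There are $O((\kappa w)^{N/2})$ such matrices, and \eqref{basic} becomes
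\[
\sup\varphi_f^2\ll(\kappa w)^{N}(\kappa w)^{N/2}\leq w(\Gamma)^{3N/2}\,\kappa^{3n(n+1)/4}.\qedhere
\]
\end{proof}

\subsection{Uniform sup-norm bounds}

The best dependence on the group comes from the same argument with a larger ball.

\begin{proof}[Proof of Theorem \ref{main uniform} (i) and (ii)]
Since $[\Gamma:\Gamma\cap\Gamma_n]\leq[\Gamma_0:\Gamma_0\cap\Gamma_n]$, inequality \eqref{subgroup} allows us to intersect both groups with $\Gamma_n$. So let $\Gamma_0\subseteq\Gamma_n$. We choose $Z$ and $w$ as in subsection \ref{sec cofinite}, so that \eqref{range} and \eqref{basic} hold. The conjugation made there replaces $\Gamma_0$ by one of its finitely many $\Gamma_n$-conjugates, which is harmless. Now take $\ve=\delta/\sqrt\kappa$ with $\delta=\min(1/2,\rho_0/c_1)$, and put
\[
\rho:=c_1\ve,\qquad\Lambda:=\{S\in\Sym_n(\ZZ)\mid\tau(S)\in\Gamma\}.
\]

Let $q$ be a positive integer that divides all entries of all $S\in\Lambda$, as well as the entries $a_{j,k}$ $(j>k)$ of all elements of $\Gamma(Z,\rho)$. Then $q\mid w$, so $L:=\sqrt\kappa\,w/q\geq1$. By Lemma \ref{shape}, the number $\#\Gamma(Z,\rho)$ is at most the number of pairs $(A,S)$, with $S\in\Lambda$, that satisfy the bounds given there and these divisibility conditions. We count them entry by entry, using \eqref{range}.
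\begin{itemize}
\item For $j>k$, the number of choices for the pair $(a_{j,k},s_{j,k})$ is
\[
\ll\Big(1+\frac{\rho}{q}\sqrt{y_j/y_k}\Big)\Big(1+\frac{\rho}{q}\sqrt{y_jy_k}\Big)\ll1+\frac{\rho\,y_j}{q}\ll L.
\]
\item For $j<n$, the number of choices for $s_{j,j}$ is $\ll1+\rho y_j/q\ll L$.
\item By the minimality of $w$, the other entries of $S$ determine $s_{n,n}$ modulo $w$. This leaves $\ll1+\rho y_n/w\ll\sqrt\kappa$ choices.
\end{itemize}
Thus $\#\Gamma(Z,\rho)\ll L^{N-1}\sqrt\kappa$, and \eqref{basic} gives
\begin{equation}\label{w over q}
\sup\varphi_f^2\ll(w/q)^{N-1}\kappa^{3N/2}.
\end{equation}
The choice $q=1$ proves (i).

Now let $\Gamma$ be normal in $\Gamma_0$. The matrices $U\in\SL_n(\ZZ)$ with $\diag(U,U^{-t})\in\Gamma_0$ form a group that contains a positive power of every elementary matrix. This group is therefore Zariski dense in $\SL_n(\CC)$, and its action $S\mapsto USU^t$ on $\Sym_n(\CC)$ is irreducible. By Burnside's theorem, these operators span $\mathrm{End}(\Sym_n(\CC))$. So their $\ZZ$-span contains $m\,\mathrm{End}(\Sym_n(\ZZ))$ for some positive integer $m$ depending only on $\Gamma_0$. Replacing $m$ by a multiple, we also have $\tau(mE_k)\in\Gamma_0$ for all $k$.

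By normality, the operators $S\mapsto USU^t$ preserve $\Lambda$. Hence so do the maps $S\mapsto ms_{j,k}E_n$, which means that
\[
w\mid ms_{j,k}\qquad(S\in\Lambda,\ 1\leq j,k\leq n).
\]
For $\gamma\in\Gamma(Z,\rho)$, normality also shows that $\Gamma$ contains the commutator
\[
\gamma\,\tau(mE_k)\,\gamma^{-1}\tau(-mE_k)=\tau\big(m(AE_kA^t-E_k)\big).
\]
For $j>k$, the $(j,k)$-entry of $m(AE_kA^t-E_k)$ is $ma_{j,k}$, so $w\mid m^2a_{j,k}$. We may therefore take $q=w/\gcd(w,m^2)$ in \eqref{w over q}. Then $w/q\leq m^2$, which proves (ii).
\end{proof}

\subsection{Failure of uniformity for general subgroups}

The translations in $\Delta_\ell$ form the lattice $\Lambda_\ell:=\{S\in\Sym_n(\ZZ)\mid\tr(S)\in\ell\ZZ\}$, which has covolume $\ell$. The function $\exp(2\pi i\tr(Z)/\ell)$ is periodic under $\Lambda_\ell$. For fixed $\kappa$, its mass lies where $Y$ is comparable to $\ell\,1_n$, and modulo $\Lambda_\ell$ this region has volume only about $\ell^{1-N}$. We show that the associated Poincar\'e series is correspondingly large. Lower bounds are also derived from Poincar\'e series in \cite{DK} and \cite{Das}. Step 2 below is a case of a theorem of Satake \cite{Satake}, and the limiting argument in Step 3 follows Kowalski, Saha and Tsimerman \cite{KST}.

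We shall use Siegel's integral (see \cite[\S6]{Klingen}), in which $\mathbf{\Gamma}$ is the gamma function:
\begin{equation}\label{gamma}
I(s,b):=\int_{Y>0}\det(Y)^se^{-b\tr(Y)}\dif Y=\pi^{n(n-1)/4}\,b^{-ns-N}\prod_{j=1}^n\mathbf{\Gamma}\Big(s+\frac{j+1}{2}\Big)\qquad(s>-1,\ b>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main uniform} (iii)]
We have $\Delta_\ell=\tau(\Lambda_\ell)\Gamma_n(\ell)$, where $\Gamma_n(\ell)$ is the principal congruence subgroup. As $\Gamma_n(\ell)$ is normal in $\Gamma_n$, every width $w_\sigma$ is at most $\ell$, with equality for $\sigma=1_{2n}$. Thus $w(\Delta_\ell)=\ell$.

Let $\ell\geq3$ and $\kappa>2n$. We rescale by $g:=\diag(\ell^{1/2}1_n,\ell^{-1/2}1_n)$, for which
\[
g^{-1}\begin{pmatrix}A&B\\C&D\end{pmatrix}g=\begin{pmatrix}A&B/\ell\\\ell C&D\end{pmatrix}.
\]
The group $\Delta:=g^{-1}\Delta_\ell\,g$ contains $\Gamma_n(\ell^2)$ with finite index, so it is arithmetic. By Proposition \ref{bounded} and \eqref{extremal}, we have $\sup S_\kappa^{\Delta}=\sup S_\kappa^{\Delta_\ell}$. The translation lattice $\Lambda:=\ell^{-1}\Lambda_\ell$ of $\Delta$ contains $\Sym_n(\ZZ)$ and has covolume $\ell^{1-N}$. The function $h(Z):=\exp(2\pi i\tr(Z))$ is periodic under $\Lambda$, and we put
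\[
P:=\sum_{\gamma\in\tau(\Lambda)\backslash\Delta}h|\gamma.
\]

\emph{Step 1: convergence.} The integral of $\varphi_h$ over $\tau(\Lambda)\backslash\HH_n$ is $\ell^{1-N}I(\kappa/2-n-1,2\pi)$, which is finite as $\kappa>2n$. By unfolding, $\sum_\gamma\varphi_{h|\gamma}$ is integrable over $\Delta\backslash\HH_n$, and hence locally integrable on $\HH_n$. The first inequality of Lemma \ref{mean value}, applied to each term with $p=1$ and the trivial group, shows that the series converges absolutely and locally uniformly. So $P$ is holomorphic, $P|\gamma=P$ for $\gamma\in\Delta$, and $\varphi_P$ is integrable over $\Delta\backslash\HH_n$. In the same way, the series
\begin{equation}\label{level one}
\sum_{\gamma\in\tau(\Sym_n(\ZZ))\backslash\Gamma_n}h|\gamma
\end{equation}
converges absolutely and locally uniformly.

\emph{Step 2: $P$ is a cusp form.} In this step the implied constants may depend on everything except $t$. Let $\sigma\in\Gamma_n$ and $\Gamma:=\Gamma_n\cap\sigma^{-1}\Delta\sigma$, so that $\varphi_{P|\sigma}$ is integrable over $\Gamma\backslash\HH_n$. For $Z'$ near $i\diag(1,2,\ldots,n-1)$ and $t\geq n$, the point $Z_t:=\diag(Z',it)$ is reduced. In Lemma \ref{shape} at this point, the $2(n-1)$ entries $a_{n,k}$ and $s_{n,k}$ with $k<n$ are $O(\sqrt t)$, the entry $s_{n,n}$ is $O(t)$, and the entries with $j,k<n$ are $O(1)$. So Lemma \ref{trace lemma} gives $m_\Gamma(Z_t,\ve)=O(t^n)$ for a fixed small $\ve$. By Lemma \ref{mean value} with $p=1$, we obtain $(P|\sigma)(Z_t)=O(t^{n-\kappa/2})$, which tends to $0$. Thus $\Phi(P|\sigma)$ vanishes on an open set, and hence identically.

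\emph{Step 3: the coefficient of $h$.} Let $a$ be the coefficient of $h$ in the Fourier expansion of $P$. For every $Y>0$, it is the mean value
\begin{equation}\label{coefficient}
a=\int_{[0,1]^N}\frac{P(X+iY)}{h(X+iY)}\dif X.
\end{equation}
We claim that $a\to1$ as $\ell\to\infty$, uniformly in $\kappa>2n$.

The cosets in $\tau(\Lambda)\backslash\Delta$ have representatives in $g^{-1}\Gamma_n(\ell)g\subseteq\Gamma_n$, and these are distinct modulo $\tau(\Sym_n(\ZZ))$. So $P$ is a subseries of \eqref{level one}. It contains the term $h$ of the trivial coset, and all its terms have $(C,D)\equiv(0,1_n)\bmod\ell$. A non-trivial coset in \eqref{level one} has $(C,D)\neq(0,1_n)$, so it occurs for only finitely many $\ell$. Dominated convergence in \eqref{coefficient}, with $Y=1_n$, now gives $a\to1$ for each $\kappa$.

For the uniformity, it suffices to show that $|\det(CZ+D)|\geq1$ for $Z=X+i1_n$ and all elements of $\Gamma_n$. Indeed, each term is then dominated by the corresponding term of weight $2n+1$. As $CD^t$ is symmetric, we have $|\det(CZ+D)|^2=\det(MM^t)$ with $M:=(C,\,CX+D)$, and this is the sum of the squares of the maximal minors of $M$. Choose columns of $C$ that form a basis of its column space, and complete them to a basis of $\RR^n$ by columns of $D$. The corresponding minor of $M$ does not depend on $X$, so it is a non-zero integer. This proves the claim.

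\emph{Step 4: the lower bound.} Since $\varphi_P$ is bounded and $-1_{2n}\notin\Delta$, we may unfold to get
\[
\|P\|^2=\int_{\tau(\Lambda)\backslash\HH_n}\det(Y)^\kappa P\,\overline{h}\dif\mu=a\,\ell^{1-N}I(\kappa-n-1,4\pi).
\]
In particular $a$ is real, and by Step 3 we have $a\geq1/2$ for $\ell\geq\ell_n$. By \eqref{gamma} and Stirling's formula,
\[
I(\kappa-n-1,4\pi)\asymp\Big(\frac{\kappa}{4\pi e}\Big)^{n\kappa}\kappa^{-3N/2}.
\]
By \eqref{coefficient}, there is a point $Z$ with $Y=\frac{\kappa}{4\pi}1_n$ and $|P(Z)|\geq a|h(Z)|$. At this point $\varphi_P(Z)^2\geq a^2(\kappa/(4\pi e))^{n\kappa}$, and so
\[
S_\kappa^{\Delta}(Z)\geq\frac{\varphi_P(Z)^2}{\|P\|^2}\gg\ell^{N-1}\kappa^{3N/2}.\qedhere
\]
\end{proof}

\begin{remark}
For $n\geq2$, uniformity fails inside every arithmetic group $\Gamma_0$. Indeed, the index of $\Delta_\ell\cap\Gamma_0$ in $\Delta_\ell$ is at most $[\Gamma_n:\Gamma_n\cap\Gamma_0]$. By \eqref{subgroup}, the supremum of $S_\kappa^{\Delta_\ell\cap\Gamma_0}$ therefore tends to infinity with $\ell$ for each $\kappa>2n$. The argument for uniformity in \cite[subsection 4.3]{KM} takes the translation lattice of the subgroup to be a multiple of $\Sym_n(\ZZ)$. This is automatic for $n=1$, but it does not hold for $\Lambda_\ell$ when $n\geq2$.
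\end{remark}

\begin{remark}
The groups $\Delta_\ell$ also disprove the level aspect conjecture \cite[Conjecture 1.2]{Das} for arbitrary congruence subgroups. They are likewise incompatible with the dependence on the level stated in the arXiv version of \cite[Theorem 1.7]{Das} and, for $n\geq3$, with the exponent $n^2/2+\epsilon$ of the level in \cite[Theorem 1.5]{Das}. We note that \cite[subsection 2.3]{Das} describes a translation lattice by one width for each matrix entry, and $\Lambda_\ell$ has no such description. The upper bounds of that paper for a fixed group and for principal congruence subgroups agree with Theorem \ref{main} (ii) and Theorem \ref{main uniform} (ii), which extend them to all weights.
\end{remark}

\end{document}
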